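\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ML}{\mathcal M\setminus\mathcal L}
\newcommand{\ubd}{\overline{\dim}_B}

\begin{document}

\title{Palindromes applied to Hausdorff dimension estimates for the difference of the Markov and Lagrange spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note gives a short proof, with slightly smaller constants, of the bounds of Pollicott and Vytnova on the Hausdorff dimension of five parts of the difference of the Markov and Lagrange spectra. The existing proofs analyse each interval separately and then estimate dimensions by computer. We replace the first step by a single argument about palindromes, valid at every level above~$3$. The second step is reduced by convexity to twelve inequalities, each with at most six terms.
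\end{abstract}

\section{Introduction}

The Lagrange spectrum $\mathcal L$ records the best constants in the rational approximation of irrational numbers, and the Markov spectrum $\mathcal M$ records the minima of indefinite binary quadratic forms. We are interested in how much the two sets differ. The book~\cite{CF} is a general reference.

\subsection*{Markov and Lagrange spectra}

We work with Perron's description of the spectra. Let $a=(a_n)$ be a finite, one-sided or two-sided sequence of positive integers. Its \emph{height} at position $n$ is
$$
\lambda_n(a)=a_n+[0;a_{n+1},a_{n+2},\ldots]+[0;a_{n-1},a_{n-2},\ldots],
$$
where an empty continued fraction is zero.

\begin{definition}
For $a\in\mathbb N^{\mathbb N}$ let $\ell(a)=\limsup_{n\to\infty}\lambda_n(a)$, and for $x\in\mathbb N^{\mathbb Z}$ let $m(x)=\sup_n\lambda_n(x)$. The finite values of $\ell$ form the \emph{Lagrange spectrum} $\mathcal L$, and the finite values of $m$ form the \emph{Markov spectrum} $\mathcal M$.
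\end{definition}

Markov showed that $\mathcal M\cap(0,3)$ is countable, while Freiman and Schecker showed that $[\sqrt{21},\infty)\subset\mathcal L$ (see~\cite{CF}, and~\cite{Yamada} for a recent proof of the latter). In between, $\mathcal L$ is a proper subset of $\mathcal M$. Matheus and Moreira~\cite{MM} proved that $0.53128<\dim_H(\ML)<0.986927$. Pollicott and Vytnova~\cite[Theorem~1.3]{PV} obtained better upper bounds on five intervals. We shall prove their theorem in the following form, where the last number in each line is the bound of~\cite{PV}.

\begin{thm}\label{main}
The set $\ML$ satisfies
\begin{enumerate}
\item $\dim_H((\ML)\cap(\sqrt5,\sqrt{13}))<0.717<0.7281096$;
\item $\dim_H((\ML)\cap(\sqrt{13},3.84))<0.817<0.8552277$;
\item $\dim_H((\ML)\cap(3.84,3.92))<0.812<0.8710525$;
\item $\dim_H((\ML)\cap(3.92,4.01))<0.811<0.8110098$; and
\item $\dim_H((\ML)\cap(\sqrt{20},\sqrt{21}))<0.875<0.8822195$.
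\end{enumerate}
\end{thm}

The same proof covers the interval $(4.01,\sqrt{20})$, for which \cite{PV} quotes a bound from~\cite{MM}. We therefore also recover the global estimate.

\begin{cor}\label{global}
$\dim_H(\ML)<0.881$.
\end{cor}

\subsection*{Comparison with earlier approaches}

The general plan is due to Matheus and Moreira~\cite{MM}. If the two ends of a sequence $x$ can be joined without raising the heights, then $m(x)\in\mathcal L$. For a point of $\ML$ one end is therefore trapped, and so $\ML$ is covered by sums of a large Cantor set and a thin one. In~\cite{MM} the ends are joined through an auxiliary subshift, called a symmetric block. Each interval needs its own block and its own study of the continuations which avoid that block. The proof in~\cite{PV} starts from the five inequalities obtained in this way. It bounds the large Cantor sets using transition matrices of size up to $27\times27$ and polynomial test functions of degree $7$ or~$9$, validated in ball arithmetic. A finer computer-assisted analysis of the same kind, by Matheus, Moreira, Pollicott and Vytnova~\cite{MMPV}, gives $\dim_H(\ML)<0.796445$. We do not reach that bound.

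Our approach is to join each end of $x$ to its own mirror image, so that there is no block to choose. An end for which this is impossible can branch only rarely, and the thin set at level $t\ge3$ turns out to have dimension at most
\begin{equation}\label{gamma}
\gamma(t)=\frac{\log2}{2\log\rho(t)},\qquad\text{where }\ \rho(t)=\min\Bigl\{3t-\frac17,\ 4t-4\Bigr\}.
\end{equation}
This is small enough that rough bounds on the large set suffice. The relevance of symmetry to $\ML$ goes back to the semi-symmetric words of Flahive~\cite{Flahive}, which also guide the construction of points of $\ML$ in~\cite{MM}. Here we use it to obtain upper bounds.

Besides elementary properties of continued fractions, the proof of Theorem~\ref{main} quotes only Markov's theorem and the product inequality~\eqref{product} below. All of the numerical work is displayed in \S\ref{sec:app} and can be checked on a pocket calculator.

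\section{Definitions and Preliminary results}

We first fix notation and record two simple facts about heights.

\subsection{Hausdorff dimension}

We write $\ubd$ for upper box dimension. Bounded sets $X,Z\subset\mathbb R$ satisfy
\begin{equation}\label{product}
\dim_H(X+Z)\le\dim_H(X\times Z)\le\ubd X+\dim_H Z,
\end{equation}
see~\cite[Chapter~7]{Falconer}. The Hausdorff dimension of a countable union is the supremum of the dimensions of its members.

\subsection{Continued fractions}

Given a word $u=u_1\ldots u_k$ of positive integers, let $\tilde u=u_k\ldots u_1$. The word is a \emph{palindrome} if $u=\tilde u$. Let $q(u)$ be the denominator of $[0;u_1,\ldots,u_k]$ and let $\beta(u)=[0;u_k,\ldots,u_1]$. The empty word has $q=1$ and $\beta=0$, and $0<\beta(u)<1$ when $k\ge2$. The recurrence for denominators gives
\begin{equation}\label{cont}
q(uw)=q(u)\,\bigl(p+d\,\beta(u)\bigr),\qquad\text{where }[w_1;w_2,\ldots,w_l]=\frac pd\text{ in lowest terms.}
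\end{equation}
The numbers $[0;u_1,\ldots,u_k,\ldots]$ lie in an interval of length at most $q(u)^{-2}\le2^{1-k}$, the \emph{cylinder} of~$u$. Consequently heights are \emph{local}: if two sequences agree at all positions within distance $k$ of~$n$, then their heights at $n$ differ by at most $2^{2-k}$.

\subsection{Heights}

The height at a letter $1$ is always at most~$3$. The next lemma says that a reflection cannot increase the larger of two nearby heights.

\begin{lemma}\label{sym}
Let $e$ be either the empty word or $11$. Suppose that a sequence contains a block $c\,e\,c'$, and that its heights at the letters $c$ and $c'$ are at most~$t$. Let $C=[c;\ldots]$ be the continued fraction read leftwards from~$c$. Then $C+[0;e,C]\le t$.
\end{lemma}

\begin{proof}
The function $\varphi(y)=[0;e,y]$ is $\frac1y$ or $\frac{y+1}{2y+1}$, so it is decreasing. Let $C'=[c';\ldots]$ be read rightwards from~$c'$. The two heights are $C+\varphi(C')$ and $C'+\varphi(C)$. If $C'\le C$ the first is at least $C+\varphi(C)$, and otherwise the second is.
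\end{proof}

We need three sets of irrational numbers $[0;a_1,a_2,\ldots]$, defined by conditions on the digits:
\begin{align*}
X_2&:\ \text{digits }1,2;\\
X_3&:\ \text{digits }1,2,3,\text{ with no block }131;\\
X_4&:\ \text{digits }1,2,3,4,\text{ with no block }14\text{ or }41.
\end{align*}
The following restrictions are classical.

\begin{lemma}\label{digits}
Let $x\in\mathbb N^{\mathbb Z}$. The number $[0;x_1,x_2,\ldots]$ belongs to $X_2$ if $m(x)<\sqrt{13}$, to $X_3$ if $m(x)<4.1$, and to $X_4$ if $m(x)<\sqrt{21}$.
\end{lemma}

\begin{proof}
Put $C_n=[x_n;x_{n-1},\ldots]$ and $C=\sup_nC_n$. Lemma~\ref{sym} gives $C+1/C\le m(x)$, whence
$$
x_n=C_n-1/C_{n-1}\le C-1/C\le\sqrt{m(x)^2-4}.
$$
This bounds the digits as claimed. If all digits are at most $3$, then every tail $[0;\ldots]$ of $x$ lies in $(\frac14,\frac45)$, so a tail starting with $1$ exceeds~$\frac59$. A block $131$ would then give a height above $3+\frac{10}9>4.1$. If all digits are at most $4$, a block $14$ or $41$ would give a height above $4+\frac12+\frac15>\sqrt{21}$.
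\end{proof}

\section{Hausdorff dimension estimates}

The aim of this section is the following bound, which applies to any interval above~$3$.

\begin{prop}\label{general}
Let $3\le t_0<t_1$. Suppose that $X\subset[0,1]$ contains $[0;x_1,x_2,\ldots]$ for every $x\in\mathbb N^{\mathbb Z}$ with $m(x)<t_1$. Then
$$
\dim_H((\ML)\cap(t_0,t_1))\le\ubd X+\gamma(t_0).
$$
\end{prop}

There are two ingredients. In \S\ref{ss:dead} we show that every point of $\ML$ leads to a word which cannot be continued to a palindrome of small height. In \S\ref{ss:forks} we show that such a word has few continuations.

\subsection{Dead ends}\label{ss:dead}

\begin{definition}
Fix a real number $t\ge3$ and an integer $N\ge2$.
\begin{enumerate}
\item A sequence $a\in\mathbb N^{\mathbb N}$ is \emph{admissible} if $\lambda_n(a)\le t$ for all $n>N$.
\item A word $u$ of length at least $N$ is a \emph{dead end} if there is no palindrome $w$ for which all heights of $uw\tilde u$, apart from the first $N$ and the last $N$, are at most~$t$.
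\end{enumerate}
\end{definition}

Any extension $uv$ of a dead end $u$ is a dead end, since $vw\tilde v$ is a palindrome whenever $w$ is. The next lemma is a palindromic version of the gluing argument in~\cite{MM}.

\begin{lemma}\label{glue}
Let $m\in\ML$ and $m>t_0\ge3$. Then there are $x\in\mathbb N^{\mathbb Z}$ with $m=m(x)=\lambda_0(x)$, a rational $t>t_0$ and an integer $N\ge2$ for which $x_1x_2\ldots$ is admissible and begins with a dead end.
\end{lemma}

\begin{proof}
Choose $x$ with $m(x)=m$, and write $x^\pm=x_{\pm1}x_{\pm2}\ldots$. By locality, $\limsup_{n\to\pm\infty}\lambda_n(x)=\ell(x^\pm)$. These two numbers lie in $\mathcal L$ and are at most $m$, so they are less than~$m$. The supremum $m(x)$ is therefore attained, and after a shift $\lambda_0(x)=m$. Choose a rational $t\in(t_0,m)$ larger than both $\ell(x^\pm)$, and then $N$ so that both $x^\pm$ are admissible. Since we may reverse $x$, it suffices to show that one of $x^\pm$ begins with a dead end.

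Suppose that neither does. Then for each $k\ge N$ there are palindromes $W_k^\pm$ which begin with the first $k$ letters of $x^\pm$ and whose heights, apart from the first and last $N$, are at most~$t$. Consider
$$
a=W_N^-\,x_0\,W_N^+\,x_0\,W_{N+1}^-\,x_0\,W_{N+1}^+\,x_0\ldots
$$
Around the successive separating letters $x_0$, the sequence $a$ agrees with $x$ or its reversal on windows whose radii tend to infinity. Hence the heights at the separators tend to~$m$. Fix $K>N$ with $t+2^{2-K}<m$. The heights within distance $K$ of a separator have upper limit at most~$m$. Every other position after the first separator is the centre of a window of radius $K$ inside a single $W_k^\pm$, so its height is at most $t+2^{2-K}$. Thus $\ell(a)=m$, contrary to $m\notin\mathcal L$.
\end{proof}

\subsection{Branching after a dead end}\label{ss:forks}

Throughout this subsection $t\ge3$ and $N\ge2$ are fixed. For a dead end $u=u_1\ldots u_k$ let
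$$
Y(u)=\{[b_1;b_2,\ldots]\mid ub_1b_2\ldots\text{ is admissible}\}.
$$
Let $J(u)$ be the set of real $\xi\ge1$ such that $\xi+\beta(u)\le t$ and
$$
[u_n;u_{n+1},\ldots,u_k,\xi]+[0;u_{n-1},\ldots,u_1]\le t\qquad\text{for }N<n\le k.
$$
Thus $\xi\in J(u)$ means that, when $u$ is followed by an expansion of $\xi$, the heights at positions $N+1,\ldots,k+1$ are at most~$t$. Each of these expressions is monotone in~$\xi$. Hence \emph{$J(u)$ is an interval containing $Y(u)$}. (Monotonicity is used to the same effect in~\cite{MM}.)

Call a non-empty palindrome $w=w_1\ldots w_l$ a \emph{turn} for $u$ if the heights of $uw\tilde u$ at the inner letters $w_2,\ldots,w_{l-1}$ are at most~$t$. Since $t\ge3$, the words $c$, $cc$, $c1c$ and $c11c$ are turns for every letter~$c$. Put
$$
z_u(w)=[w_1;w_2,\ldots,w_l,u_k,\ldots,u_1]=[w_1;w_2,\ldots,w_l+\beta(u)].
$$
Then
\begin{equation}\label{avoid}
z_u(w)\notin J(u)\quad\text{for every turn }w.
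\end{equation}
Indeed, otherwise the heights of $uw\tilde u$ would be at most $t$ at positions $N+1,\ldots,k+1$, at their mirror images, and at all positions in between. This is impossible for a dead end.

We call a dead end $u$ a \emph{fork} if two admissible sequences begin with $u$ and differ in the next letter. Equivalently, $Y(u)$ has points on both sides of some integer $n\ge2$.

\begin{lemma}\label{fork}
Let $u$ be a fork. Then the integer $n$ is unique, and the following hold.
\begin{enumerate}
\item Every admissible sequence beginning with $u$ begins with one of the two \emph{branches} $un$ and $u(n-1)1$. Both branches occur, and they have the same denominator, which we denote by $Q(u)$.
\item If $v$ is a branch and $\xi\in Y(v)$, then $[\xi,\,t-\beta(v)]\subset J(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each letter $c$ we have $z_u(c1c)=[c;1,c+\beta(u)]\in(c+\frac12,c+1)$. The interval $J(u)$ contains~$n$, so \eqref{avoid} with $c=n-1$ and $c=n$ gives $J(u)\subset(n-\frac12,n+1)$. This proves uniqueness and part~1, the denominators being equal because $[n-1;1]=n$.

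For part~2, note that $[n;\xi]$ or $[n-1;1,\xi]$, according to the branch, lies in $J(u)$. As $\xi$ increases this number moves monotonically towards $n$, so it stays in $J(u)$. The heights at positions $N+1,\ldots,k+1$ thus remain at most~$t$. The only later letter that $v$ can have is a~$1$, where the height is at most~$3$. The sole remaining condition in the definition of $J(v)$ is $\xi+\beta(v)\le t$.
\end{proof}

The main point of the proof is that consecutive forks are far apart.

\begin{lemma}\label{growth}
Let $v$ be a branch of a fork~$u$. Suppose that at least two admissible sequences begin with $v$, and let $u^*$ be the longest common prefix of all such sequences. Then $u^*$ is a fork and $Q(u^*)\ge\rho(t)\,Q(u)$.
\end{lemma}

\begin{proof}
The word $u^*=vc_1\ldots c_j$, where $j\ge0$, is a fork by definition. Let $n^*\ge2$ be its integer and write
$$
r=[c_1;c_2,\ldots,c_j,n^*]=\frac pd
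$$
in lowest terms, with $r=n^*$ if $j=0$. Put $\beta=\beta(v)$, $c=\lfloor r\rfloor$ and $C=c+\beta$. By~\eqref{cont},
$$
Q(u^*)/Q(u)=d\,(r+\beta).
$$
The number $r$ lies between two points of $Y(v)$, so $[r,t-\beta]\subset J(v)$ by Lemma~\ref{fork}. It follows from~\eqref{avoid} that
\begin{equation}\label{key}
t<z_v(w)+\beta\quad\text{for every turn $w$ for $v$ with }z_v(w)\ge r.
\end{equation}
If $d\le3$, the word $c_1\ldots c_jn^*$ is one of $c$, $c2$, $c3$ and $c12$. We apply~\eqref{key} with one turn in each case, recalling that both branches of $u^*$ begin admissible sequences.

\smallskip
\noindent\emph{Case $d=1$.} Here $r=c$ and some admissible sequence begins with $vc$. Lemma~\ref{sym} gives $z_v(cc)+\beta=C+1/C\le t$. Since $z_v(cc)>r$, this contradicts~\eqref{key}.

\smallskip
\noindent\emph{Case $d=2$.} Here $r=c+\frac12$ and some admissible sequence begins with $vc11$. Lemma~\ref{sym} gives $z_v(c11c)+\beta=C+[0;1,1,C]\le t$. Since $z_v(c11c)>r$, this again contradicts~\eqref{key}.

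\smallskip
\noindent\emph{Case $r=c+\frac13$.} Some admissible sequence begins with $vc3$, so $3+1/C\le t$. The word $c212c$ is a turn, because the height at each inner $2$ is $2+[0;1,2,C]+1/C<3+1/C$. Now $z_v(c212c)=[c;2,1,2,C]$ lies between $r$ and $c+\frac38$. Thus $t<C+\frac38$, and $d(r+\beta)=3C+1>3t-\frac18$.

\smallskip
\noindent\emph{Case $r=c+\frac23$.} Some admissible sequence begins with $vc12$, so Lemma~\ref{sym} gives $D+1/D\le t$ for $D=[2;1,C]$. The word $c1221c$ is a turn, because the height at each inner $2$ is exactly $D+1/D$. Now $z_v(c1221c)=[c;1,2,D]$ lies between $r$ and $c+\frac57$. Thus $t<C+\frac57$, and $d(r+\beta)=3C+2>3t-\frac17$.

\smallskip
\noindent\emph{Case $d\ge4$.} Choose the positive integer $b$ with $r\le b+\beta<r+1$. The one-letter turn $b$ has $z_v(b)=b+\beta$. Thus $t<r+1+\beta$, and $d(r+\beta)>4(t-1)$.
\end{proof}

\begin{cor}\label{thin}
Let $u$ be a dead end, and let $Z(t,N,u)$ be the set of numbers $[0;a_1,a_2,\ldots]$ for which $a$ is admissible and begins with~$u$. Then $\dim_HZ(t,N,u)\le\gamma(t)$.
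\end{cor}

\begin{proof}
We build a tree of words with root~$u$. If at most one admissible sequence begins with a vertex $v$, then $v$ is a leaf. Otherwise the longest common prefix of these sequences is a fork, and its two branches are the children of~$v$. Generation $k\ge1$ has at most $2^k$ words, and by Lemma~\ref{growth} each has denominator at least $\rho(t)^{k-1}$. The leaves account for countably many points. For every $k$, the rest of $Z(t,N,u)$ is covered by at most $2^k$ cylinders of length at most $\rho(t)^{-2(k-1)}$. If $s>\gamma(t)$, then $2^k\rho(t)^{-2s(k-1)}\to0$, which gives the bound.
\end{proof}

\subsection{Proof of Proposition~\ref{general}}

Let $m\in(\ML)\cap(t_0,t_1)$. Take $x$, $t$, $N$ and a dead end $u$ from Lemma~\ref{glue}. The reversal of $x$ also has Markov value $m<t_1$, and so
$$
m=x_0+[0;x_{-1},x_{-2},\ldots]+[0;x_1,x_2,\ldots]\in x_0+X+Z(t,N,u).
$$
By~\eqref{product} and Corollary~\ref{thin}, the set on the right has Hausdorff dimension at most $\ubd X+\gamma(t)\le\ubd X+\gamma(t_0)$. Since $t$ is rational, there are only countably many choices of $(x_0,t,N,u)$. \qed

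\section{Applications}\label{sec:app}

It remains to bound the box dimensions of $X_2$, $X_3$ and $X_4$ and to substitute them into Proposition~\ref{general}.

\subsection{Dimension estimates for $X_2$, $X_3$ and $X_4$}

As in~\cite{PV}, where the idea is traced to Wirsing, we use a positive test function which the transfer operator does not increase. We take $(2+\beta)^{-2s}$, multiplied by a constant $\theta$ after a letter~$1$. For this choice, convexity means that only endpoints need to be checked. The argument is a direct count of cylinders.

\begin{lemma}\label{box}
We have $\ubd X_2\le0.55$, $\ubd X_3\le0.669$ and $\ubd X_4\le0.74$.
\end{lemma}

\begin{proof}
To each set we attach two lists of words and two constants:
$$
\begin{array}{|c|l|l|l|l|}
\hline
 &\mathcal A&\mathcal B&s&\theta\\
\hline
X_2&1,\,2&1,\,2&0.55&0.97\\
X_3&1,\,2,\,32,\,33&1,\,2,\,3&0.669&0.893\\
X_4&1,\,2,\,3&1,\,2,\,3,\,42,\,43,\,44&0.74&0.93\\
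\hline
\end{array}
$$
Form a tree rooted at the empty word. The children of $u$ are the words $uw$, with $w\in\mathcal A$ if $u$ ends in $1$ and $w\in\mathcal B$ otherwise. The expansion of every point of the set follows an infinite path in this tree. Give $u$ the weight $\theta\,q(u2)^{-2s}$ if it ends in $1$, and $q(u2)^{-2s}$ otherwise. We claim that the total weight of the children of $u$ is at most the weight of~$u$.

For a word $w$ write $[w_1;\ldots,w_l,2]=p/d$ in lowest terms. By~\eqref{cont} we have $q(uw2)/q(u2)=f_w(\beta(u))$, where
$$
f_w(\beta)=\frac{p+d\beta}{2+\beta}=d+\frac{p-2d}{2+\beta}.
$$
Here $p/d=(2c+1)/2$ for a single letter $c$, and $p/d=\frac{17}5,\frac{23}7,\frac{22}5,\frac{30}7,\frac{38}9$ for $w=32,33,42,43,44$ respectively. For $\mathcal C=\mathcal A$ or $\mathcal B$ put
$$
S_{\mathcal C}(\beta)=\theta f_1(\beta)^{-2s}+\sum_{w\in\mathcal C\setminus\{1\}}f_w(\beta)^{-2s}.
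$$
We have $\beta(u)\in[\frac12,1]$ if $u$ ends in $1$, and $\beta(u)\in[0,\frac12]$ otherwise. The claim therefore follows if
$$
S_{\mathcal A}\le\theta\ \text{ on }[\tfrac12,1]\qquad\text{and}\qquad S_{\mathcal B}\le1\ \text{ on }[0,\tfrac12].
$$
Each $f_w$ is a positive affine function of $1/(2+\beta)$, so both sums are convex in that variable. It is thus enough to check the endpoints, and this is done in Table~\ref{tab}.

Now let $R>2$, and stop each path at the first word $u$ with $q(u2)\ge R$. Since $\frac32\le f_w\le19$ on $[0,1]$, there are finitely many stopped words, and each has weight at least $\theta(19R)^{-2s}$. By the claim their total weight is at most~$1$, so there are at most $\theta^{-1}(19R)^{2s}$ of them. Their cylinders cover the set and have length at most $9R^{-2}$, because $q(u2)\le3q(u)$. Hence the upper box dimension is at most~$s$.
\end{proof}

\begin{table}[ht]
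\centering
\footnotesize
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|l|l|l|l|}
\hline
Set&Sum&Values of $f_w$&Terms, rounded up&Total below\\
\hline
$X_2$&$S_{\mathcal B}(0)$&$\frac32,\frac52$&$.6402\,\theta+.3650$&$0.9860$\\
$2s=1.1$&$S_{\mathcal B}(\frac12)$&$\frac85,\frac{12}5$&$.5964\,\theta+.3818$&$0.9604$\\
$\theta=0.97$&$S_{\mathcal A}(\frac12)$&$\frac85,\frac{12}5$&$.5964\,\theta+.3818$&$0.9604$\\
&$S_{\mathcal A}(1)$&$\frac53,\frac73$&$.5702\,\theta+.3938$&$0.9469$\\
\hline
$X_3$&$S_{\mathcal B}(0)$&$\frac32,\frac52,\frac72$&$.5813\,\theta+.2935+.1871$&$0.9998$\\
$2s=1.338$&$S_{\mathcal B}(\frac12)$&$\frac85,\frac{12}5,\frac{16}5$&$.5332\,\theta+.3100+.2110$&$0.9972$\\
$\theta=0.893$&$S_{\mathcal A}(\frac12)$&$\frac85,\frac{12}5,\frac{39}5,\frac{53}5$&$.5332\,\theta+.3100+.0641+.0425$&$0.8928$\\
&$S_{\mathcal A}(1)$&$\frac53,\frac73,\frac{22}3,10$&$.5049\,\theta+.3219+.0696+.0460$&$0.8884$\\
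\hline
$X_4$&$S_{\mathcal B}(0)$&$\frac32,\frac52,\frac72,11,15,19$&$.5488\,\theta+.2577+.1566+.0288+.0182+.0129$&$0.9846$\\
$2s=1.48$&$S_{\mathcal B}(\frac12)$&$\frac85,\frac{12}5,\frac{16}5,\frac{49}5,\frac{67}5,17$&$.4988\,\theta+.2738+.1789+.0342+.0215+.0151$&$0.9874$\\
$\theta=0.93$&$S_{\mathcal A}(\frac12)$&$\frac85,\frac{12}5,\frac{16}5$&$.4988\,\theta+.2738+.1789$&$0.9166$\\
&$S_{\mathcal A}(1)$&$\frac53,\frac73,3$&$.4696\,\theta+.2854+.1968$&$0.9190$\\
\hline
\end{tabular}
\caption{The endpoint inequalities $S_{\mathcal B}<1$ and $S_{\mathcal A}<\theta$.}
\label{tab}
\end{table}

\subsection{Proof of Theorem~\ref{main}}

In each part we apply Proposition~\ref{general}, with the set $X$ given by Lemma~\ref{digits}, its dimension bounded by Lemma~\ref{box}, and $\gamma$ given by~\eqref{gamma}.

\paragraph{Part 1: $(\sqrt5,\sqrt{13})$.}
By Markov's theorem only countably many points of $\mathcal M$ lie below $3$, so we may take $t_0=3$ and $X=X_2$. Since $\rho(3)=8$, the dimension is at most $0.55+\frac16<0.717$.

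\paragraph{Part 2: $(\sqrt{13},3.84)$.}
Take $X=X_3$. Since $\rho(\sqrt{13})>10.42$, the dimension is at most $0.669+0.1479<0.817$.

\paragraph{Part 3: $(3.84,3.92)$.}
Take $X=X_3$. Since $\rho(3.84)=11.36$, the dimension is at most $0.669+0.1427<0.812$.

\paragraph{Part 4: $(3.92,4.01)$.}
Take $X=X_3$. Since $\rho(3.92)>11.6$, the dimension is at most $0.669+0.1415<0.811$.

\paragraph{Part 5: $(\sqrt{20},\sqrt{21})$.}
Take $X=X_4$. Since $\rho(\sqrt{20})>13.27$, the dimension is at most $0.74+0.1341<0.875$. \qed

\begin{rem}
Our $\mathcal M$ is the classical Markov spectrum, as in~\cite{CF,MM}. Definition~1.2 of~\cite{PV} is worded as a supremum of heights along a one-sided sequence. Theorem~\ref{main} also holds if that wording is taken literally. Such a supremum, if it is not in $\mathcal L$, is attained, so it is the image of any sufficiently late tail under a rational M\"obius map. Late tails lie in the relevant set $X_i$, by Lemma~\ref{digits} applied to limits of shifts of the sequence. Lemma~\ref{box} then gives the bounds directly.
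\end{rem}

\subsection{Proof of Corollary~\ref{global}}

On $(4.01,\sqrt{21})$ we apply Proposition~\ref{general} with $X=X_4$. Since $\rho(4.01)>11.88$, the dimension there is at most $0.74+0.1401<0.881$. Parts 1--4 of Theorem~\ref{main} cover all but countably many of the points of $\ML$ up to $4.01$. Finally, $[\sqrt{21},\infty)\subset\mathcal L$ by the theorem of Freiman and Schecker. \qed

\end{document}
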